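\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\SPD}{\mathsf{SPD}}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pipe dream rectification and the Cauchy identities through hook rotations}
\author{Claude}
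\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dennin's pipe dream rectification is a bijection that realizes the Cauchy identity for double Grothendieck polynomials.
We show that it can be computed in one pass over the diagram, by cyclically rotating the runs of checkers in each hook.
Bijectivity, preservation of weights and the symmetry between the two alphabets can be read off from this description.
The one remaining point, the factorization of the permutation, comes from a relation among three letters.
The same description gives a short proof of the symmetry of Dennin's flow operators, and it identifies rectification with an earlier bijection of Hawkes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $w$ belong to $S_\infty$, the union of the symmetric groups $S_n$.
The \textit{Schubert polynomial} $\frakS_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS82a} represents a Schubert class in the cohomology of a flag variety, and the \textit{double Schubert polynomial} $\frakS_w(x;y)$ is its equivariant counterpart.
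The single polynomials determine the double ones.

\begin{theorem}[Cauchy identity for $\frakS_w$]
\label{thm:cauchy}
For every $w\in S_\infty$,
\[
    \frakS_w(x;y)
    = \sum_{\substack{w=u^{-1}v\\ \ell(w)=\ell(u)+\ell(v)}}
    \frakS_v(x)\frakS_u(y).
\]
\end{theorem}

Passing to $K$-theory replaces Schubert polynomials by \textit{Grothendieck polynomials} \cite{LS82b}, and the product of permutations by the Demazure product $*$.
Fomin and Kirillov proved the following generalization, whose case $\beta=0$ is Theorem \ref{thm:cauchy}.

\begin{theorem}[Cauchy identity for $\frakG^{(\beta)}_w$ \cite{FK94}]
\label{thm:K-cauchy}
For every $w\in S_\infty$,
\[
    \frakG^{(\beta)}_w(x;y)
    = \sum_{w=u^{-1}*v}
    \beta^{\ell(u)+\ell(v)-\ell(w)}\frakG^{(\beta)}_v(x)\frakG^{(\beta)}_u(y).
\]
\end{theorem}

The left side enumerates two-colored diagrams called \textit{super pipe dreams}, while the right side enumerates pairs of \textit{pipe dreams}.
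The main result of Dennin \cite{Dennin} is a bijection between the two, called \textit{rectification}.
We collect its properties in one statement, using notation recalled in Section \ref{sect:pipe dreams}.

\begin{theorem}[{\cite[Propositions 6.1, 6.3(i), 6.5 and 6.6]{Dennin}}]
\label{thm:main}
For every $w\in S_\infty$ there is an explicit bijection
\[
    \Rect\colon \SPD(w)\overset\sim\longrightarrow
    \coprod_{w=u^{-1}*v}\PD(v)\times\PD(u)
\]
such that, whenever $\Rect(\bfW)=(V,U)\in\PD(v)\times\PD(u)$:
\begin{itemize}
\item[(i)] $\wt(\bfW)=\beta^{\ell(u)+\ell(v)-\ell(w)}\wt(V)\wt(U^\dagger)$;
\item[(ii)] $\bfW$ is ordinary if and only if $V$ and $U$ are;
\item[(iii)] $\bfW$ is reduced if and only if $V$ and $U$ are and $\ell(w)=\ell(u)+\ell(v)$;
\item[(iv)] $\Rect(\bfW^\dagger)=(U,V)$.
\end{itemize}
\end{theorem}

Dennin builds \textit{flow operators} out of ladder moves and iterates them until the two colors have drifted apart.
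The intermediate diagrams leave the positive quadrant, so (ii) needs an induction of its own.
Part (iv) depends on a symmetry of the flow operators, which is proved through two technical lemmas that track ladders against chutes.
Xu's recent proof \cite{Xu} of the dual RSK conjecture from \cite{Dennin} works with the same operators.

The purpose of this paper is to prove Theorem \ref{thm:main} from a single rule:
\begin{quote}
\textit{For each position, from southeast to northwest, lay the red checkers in the leg of its hook over the black checkers in the arm, and rotate each run by one step.}
\end{quote}
The only computations are Lemmas \ref{lem:hook} and \ref{lem:factorization}.
We use nothing beyond the basic properties of the Demazure product.

The plan of commuting one decreasing word past one increasing word for each position is not new.
It underlies the algebraic proofs of Fomin--Stanley \cite{FS94} and Fomin--Kirillov \cite{FK94,FK96}, which work with generating functions; see \cite{BFHTW} for a proof by lattice models.
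The closest earlier work is that of Hawkes \cite[Section 3]{Hawkes}, who carried out this plan bijectively for ordinary diagrams, in the language of Hecke factorizations.
He defines the commutation by iterating a table of twelve cases.
He then passes through a two-parameter family of intermediate sets of factorizations, each with its own constraints and weights, and checks a map and its inverse between consecutive sets.

Our contribution is the closed form of the commutation as a rotation, and the observation that it can be performed in place on the diagram.
The first removes the table.
The second removes the intermediate sets, since every step is now a permutation of the one set of super pipe dreams and visibly fixes the exponents of $x$ and $y$.
It also gives the symmetry (iv) and the case of non-ordinary diagrams, which are not part of Hawkes's statement.

The paper is arranged as follows.
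Sections \ref{sect:permutations} and \ref{sect:pipe dreams} fix notation.
Section \ref{sect:rotation} introduces the rotations, Section \ref{sect:symmetry} proves that their product is symmetric, and Section \ref{sect:rectification} finishes the proofs of the three theorems above.
Section \ref{sect:applications} is not needed for those proofs.
There we deduce the symmetry of the flow operators and check that our map is the same as those of Dennin and Hawkes.

\section{Permutations}
\label{sect:permutations}

Let $\bbN=\{1,2,\dots\}$.
We denote the simple transpositions in $S_\infty$ by $s_a$ for $a\in\bbN$, and the length of $w$ by $\ell(w)$.
The \textit{Demazure monoid} has generators $e_a$ for $a\in\bbN$ and relations
\[
    e_a^2=e_a,\qquad
    e_ae_{a+1}e_a=e_{a+1}e_ae_{a+1},\qquad
    e_ae_{a'}=e_{a'}e_a\quad(|a-a'|\geq2).
\]
As usual, we identify this monoid with the set $S_\infty$ by letting a reduced expression $s_{a_1}\cdots s_{a_r}$ correspond to $e_{a_1}\cdots e_{a_r}$.
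The resulting product of permutations is written $u*v$, and $u*s_a$ is the longer of $u$ and $us_a$.

It follows that any product $e_{a_1}\cdots e_{a_r}$ has length at most $r$, with equality exactly when $s_{a_1}\cdots s_{a_r}$ is reduced.
Since the relations are invariant under reversal, the product $e_{a_r}\cdots e_{a_1}$ is always the inverse permutation of $e_{a_1}\cdots e_{a_r}$.

\section{Pipe dreams}
\label{sect:pipe dreams}

Pipe dreams go back to \cite{BB93,FK94,FK96,KM05}.
We adopt the conventions of \cite{Dennin}.

\subsection{Pipe dreams and super pipe dreams}

Positions $(i,j)\in\bbZ^2$ are indexed like matrix entries, and the \textit{level} of $(i,j)$ is $i+j-1$.
A \textit{pipe dream} is a finite set $P$ of positions of positive level.
Its \textit{permutation} $\partial(P)$ is the product of the letters $e_{i+j-1}$ over $(i,j)\in P$, taking the rows from top to bottom and each row from right to left.
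Its \textit{transpose} is $P^t=\{(j,i)\mid (i,j)\in P\}$.
By reversal, $\partial(P^t)^{-1}$ is the product of the letters of $P$, taking the columns from right to left and each column from top to bottom.

A \textit{super pipe dream} is a pair $\bfP=(P_x,P_y)$ of pipe dreams, which may overlap.
We picture a black checker on each position of $P_x$ and a red checker on each position of $P_y$.
Set
\[
    \partial(\bfP):=\partial(P_x\cup P_y),\qquad
    \bfP^\dagger:=(P_y^t,P_x^t).
\]
Call $\bfP$ \textit{ordinary} if all its checkers lie in $\bbN\times\bbN$, and \textit{reduced} if $|P_x|+|P_y|=\ell(\partial(\bfP))$.
These notions apply to a pipe dream $P$ by viewing it as $(P,\varnothing)$.

The sets of pipe dreams and super pipe dreams are $\PD$ and $\SPD$, and those with permutation $w$ form $\PD(w)$ and $\SPD(w)$.
A superscript $+$ restricts to ordinary diagrams.

\subsection{Schubert and Grothendieck polynomials}

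For $\bfP\in\SPD(w)$, put
\[
    \wt(\bfP):=\beta^{|P_x|+|P_y|-\ell(w)}
    \prod_{(i,j)\in P_x}x_i\prod_{(i,j)\in P_y}y_j.
\]
The single and double Grothendieck polynomials are
\[
    \frakG^{(\beta)}_w(x):=\sum_{P\in\PD^+(w)}\wt(P),\qquad
    \frakG^{(\beta)}_w(x;y):=\sum_{\bfP\in\SPD^+(w)}\wt(\bfP).
\]
Setting $\beta=0$ keeps only the reduced diagrams and defines $\frakS_w(x)$ and $\frakS_w(x;y)$.

\section{Rotation operators on super pipe dreams}
\label{sect:rotation}

\subsection{Rotating a hook}

Fix $\bfP\in\SPD$ and any $(i,j)\in\bbZ^2$.
The \textit{hook} at $(i,j)$ consists of the positions $(i,j+k)$ and $(i+k,j)$ for $k\geq0$.
These two positions have the same level, and we record them together in the \textit{stack} $S_k=(b_k,r_k)\in\{0,1\}^2$, where
\[
    b_k=1\iff (i,j+k)\in P_x,\qquad
    r_k=1\iff (i+k,j)\in P_y.
\]
A \textit{run} is a maximal interval of indices $k$ on which $S_k\neq(0,0)$.

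\begin{definition}
\label{def:rotation}
The \textit{rotation} $\rho_{ij}$ acts on $\bfP$ by making the replacement
\[
    (S_p,S_{p+1},\dots,S_q)\longmapsto(S_{p+1},\dots,S_q,S_p)
\]
on every run $[p,q]$ of the stacks at $(i,j)$.
Checkers that are not recorded in these stacks stay where they are.
\end{definition}

For example, abbreviate the stacks $(0,0),(1,0),(0,1),(1,1)$ by $0,\sB,\sR,\sD$.
Then a rotation sends $\sR\,\sB\,\sD\,0\,\sB\,\sR$ to $\sB\,\sD\,\sR\,0\,\sR\,\sB$.

\begin{proposition}
\label{prop:rotation}
Each $\rho_{ij}$ is a permutation of $\SPD$ with the following properties.
\begin{itemize}
\item[(i)] It preserves the number of black checkers in each row, the number of red checkers in each column, and the set of occupied levels.
\item[(ii)] It fixes $\bfP$ unless $\bfP$ has both a black checker in row $i$ and a red checker in column $j$.
\item[(iii)] $\rho_{ij}\bfP$ is ordinary if and only if $\bfP$ is.
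\item[(iv)] $(\rho_{ij}\bfP)^\dagger=\rho_{ji}(\bfP^\dagger)$, and $\rho_{ij}$ commutes with $\rho_{i'j'}$ when $i\neq i'$ and $j\neq j'$.
\end{itemize}
\end{proposition}

\begin{proof}
The nonzero stacks are permuted among themselves, which gives (i) and shows that $\rho_{ij}\bfP\in\SPD$.
The runs do not change, so rotating them backwards inverts $\rho_{ij}$.
If one color is absent from the stacks, then all nonzero stacks are equal, which gives (ii).
For (iii), either the hook lies inside $\bbN\times\bbN$, or else the permutation $\rho_{ij}$ fixes every ordinary diagram by (ii).
Part (iv) holds because the rule treats the two colors alike and involves only the black checkers of row $i$ and the red checkers of column $j$.
\end{proof}

\subsection{Commuting the arm past the leg}

With the notation above, write $f_k:=e_{i+j-1+k}$ and define
\[
    \arm_{ij}(\bfP):=\cdots f_2^{b_2}f_1^{b_1}f_0^{b_0},\qquad
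    \leg_{ij}(\bfP):=f_0^{r_0}f_1^{r_1}f_2^{r_2}\cdots,
\]
where factors with exponent $0$ are omitted.

\begin{lemma}
\label{lem:hook}
If $\bfQ=\rho_{ij}\bfP$, then in the Demazure monoid
\[
    \arm_{ij}(\bfP)\leg_{ij}(\bfP)=\leg_{ij}(\bfQ)\arm_{ij}(\bfQ).
\]
\end{lemma}

\begin{proof}
Letters from different runs commute, so we may assume that there is a single run $[p,q]$.
For any nonzero stack $(b,r)$ we have $f_k^bf_k^r=f_k$ and
\begin{equation}
\label{eq:three letters}
    f_{k+1}^{b}\,f_k\,f_{k+1}^{r}=f_k^{r}\,f_{k+1}\,f_k^{b}.
\end{equation}
Indeed, \eqref{eq:three letters} is the braid relation if $b=r=1$, and otherwise its two sides are the same word.
Apply it to the middle three factors below, commute the new powers of $f_p$ to the two ends, and repeat:
\begin{align*}
    \arm_{ij}(\bfP)\leg_{ij}(\bfP)
    &=f_q^{b_q}\cdots f_{p+1}^{b_{p+1}}\;f_p\;f_{p+1}^{r_{p+1}}\cdots f_q^{r_q}\\
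    &=f_p^{r_{p+1}}\Big(f_q^{b_q}\cdots f_{p+2}^{b_{p+2}}\;f_{p+1}\;f_{p+2}^{r_{p+2}}\cdots f_q^{r_q}\Big)f_p^{b_{p+1}}\\
    &=\cdots
    =f_p^{r_{p+1}}\cdots f_{q-1}^{r_q}\;f_q\;f_{q-1}^{b_q}\cdots f_p^{b_{p+1}}.
\end{align*}
Since $f_q=f_q^{r_p}f_q^{b_p}$, the last product is $\leg_{ij}(\bfQ)\arm_{ij}(\bfQ)$.
\end{proof}

\section{Symmetry theorem for rotation}
\label{sect:symmetry}

\begin{definition}
\label{def:rho}
The operator $\rho$ applies every $\rho_{ij}$ once, taking the rows from bottom to top and each row from right to left.
\end{definition}

This is a finite procedure.
For $N\geq1$, consider the super pipe dreams whose black checkers lie in rows $-N,\dots,N$ and whose red checkers lie in columns $-N,\dots,N$.
By Proposition \ref{prop:rotation}(i) and (ii), every $\rho_{ij}$ permutes this set, and acts trivially on it unless $(i,j)\in[-N,N]^2$.
These sets exhaust $\SPD$, so $\rho$ is a well-defined permutation of $\SPD$.
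Figure \ref{fig:example} shows an example.

\begin{figure}[ht]
\[
\bfW=
\begin{array}{|ccccc|}
\hline
\sB&\cdot&\cdot&\sR&\cdot\\
\sD&\sR&\sB&\sR&\sD\\
\sR&\cdot&\sD&\cdot&\cdot\\
\sB&\sD&\cdot&\cdot&\sB\\
\sR&\sR&\cdot&\sB&\cdot\\
\hline
\end{array}
\qquad\longmapsto\qquad
\rho\bfW=
\begin{array}{|ccccc|}
\hline
\sR&\cdot&\cdot&\sD&\cdot\\
\sD&\sB&\sD&\cdot&\sR\\
\sR&\sR&\cdot&\sD&\cdot\\
\cdot&\sD&\sB&\cdot&\sB\\
\cdot&\sR&\cdot&\sB&\cdot\\
\hline
\end{array}
\]
\[
\begin{array}{c|l|l}
(i,j)&\text{stacks before}&\text{stacks after}\\
\hline
(4,2)&\sD\,\sR\,0\,\sB&\sR\,\sD\,0\,\sB\\
(4,1)&\sB\,\sR\,\sB\,0\,\sB&\sR\,\sB\,\sB\,0\,\sB\\
(3,2)&0\,\sD\,\sR&0\,\sR\,\sD\\
(2,4)&\sR\,\sB&\sB\,\sR\\
(2,3)&\sB\,\sD&\sD\,\sB\\
(2,2)&\sR\,\sB\,\sD\,\sR&\sB\,\sD\,\sR\,\sR\\
(1,1)&\sB\,\sR\,\sR\,\sR&\sR\,\sR\,\sR\,\sB
\end{array}
\]
\caption{
    The example of \cite[Section 6.1]{Dennin}, drawn in rows and columns $1,\dots,5$.
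    A position marked $\sB$, $\sR$ or $\sD$ holds a black checker, a red checker, or both.
    The table lists, in order, the seven rotations that change the diagram.
}
\label{fig:example}
\end{figure}

\begin{proposition}
\label{prop:symmetry}
For all $\bfP\in\SPD$, we have $(\rho\bfP)^\dagger=\rho(\bfP^\dagger)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rotation}(iv), the conjugate of $\rho$ by $\dagger$ applies every $\rho_{ij}$ once, taking the columns from right to left and each column from bottom to top.
Two rotations in a common row or column occur here in the same order as in $\rho$, and any other two commute.
So the two products are equal.
\end{proof}

\noindent
\textit{Remark:}\quad
This is the familiar argument that derives the symmetry of the RSK correspondence from local rules; see \cite{Fomin95,Pak01}.

\section{Pipe dream rectification and the Cauchy identities}
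\label{sect:rectification}

\subsection{Rectification by rotations}

\begin{definition}
\label{def:rect}
For $\bfW\in\SPD$, let $\bfQ=\rho\bfW$ and set $\Rect(\bfW):=(Q_x,Q_y^t)$.
\end{definition}

Thus $\Rect$ is a bijection $\SPD\to\PD\times\PD$.
We still have to find its effect on permutations.

\begin{lemma}
\label{lem:factorization}
If $\Rect(\bfW)=(V,U)$, then $\partial(\bfW)=\partial(U)^{-1}*\partial(V)$.
\end{lemma}

\begin{proof}
All products are taken in the Demazure monoid.
Choose $N$ so that the checkers of $\bfW$ and of $\rho\bfW$ lie in $[-N,N]^2$, and compute $\rho\bfW$ using the rotations in this box.
For $(i,j)$ in the box, let $A_{ij}$ and $L_{ij}$ be the values of $\arm_{ij}$ and $\leg_{ij}$ just after $\rho_{ij}$ is applied.
Put $A_{i,N+1}=L_{N+1,j}=1$.
Let $c_{ij}=e_{i+j-1}$ if $(i,j)$ is occupied in $\bfW$, and let $c_{ij}=1$ otherwise.

Consider the moment just before $\rho_{ij}$ is applied.
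The position $(i,j)$ lies in no earlier hook, so it has the same contents as in $\bfW$.
The black checkers to its right are as $\rho_{i,j+1}$ left them (there are none if $j=N$).
The red checkers below it are as $\rho_{i+1,j}$ left them (there are none if $i=N$).
Lemma \ref{lem:hook} therefore reads
\begin{equation}
\label{eq:cell}
    A_{i,j+1}\,c_{ij}\,L_{i+1,j}=L_{ij}\,A_{ij}.
\end{equation}

Write $c_i:=c_{i,N}\cdots c_{i,-N}$, $L_i:=L_{i,N}\cdots L_{i,-N}$ and $A_i:=A_{i,-N}$.
If $j'>j$, then every letter of $L_{i+1,j'}$ has index at least $i+j+1$, so it commutes with $c_{ij}$.
Using this and then \eqref{eq:cell} for $j=N,\dots,-N$, we get
\[
    c_iL_{i+1}
    =A_{i,N+1}\,(c_{i,N}L_{i+1,N})\cdots(c_{i,-N}L_{i+1,-N})
    =L_iA_i.
\]
Applying this for $i=N,\dots,-N$ gives
\[
    \partial(\bfW)=c_{-N}\cdots c_N\,L_{N+1}=L_{-N}\,A_{-N}\cdots A_N.
\]
The black checkers of row $i$ do not move after $\rho_{i,-N}$, so $A_{-N}\cdots A_N=\partial(V)$.
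The red checkers of column $j$ do not move after $\rho_{-N,j}$, so $L_{-N}$ reads the columns of $U^t$ from right to left, each from top to bottom.
Hence $L_{-N}=\partial(U)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:factorization}, the bijection $\Rect\colon\SPD\to\PD\times\PD$ carries $\SPD(w)$ onto the set of pairs $(V,U)$ with $\partial(U)^{-1}*\partial(V)=w$.

By Proposition \ref{prop:rotation}(i), the exponents of each $x_i$ and $y_j$ agree on the two sides of (i), and
\[
    |W_x|+|W_y|-\ell(w)
    =\big(\ell(u)+\ell(v)-\ell(w)\big)+\big(|V|-\ell(v)\big)+\big(|U|-\ell(u)\big).
\]
This proves (i).
It also proves (iii), since the three terms on the right are nonnegative.
Part (ii) follows from Proposition \ref{prop:rotation}(iii).
Finally, Proposition \ref{prop:symmetry} gives $\rho(\bfW^\dagger)=(V,U^t)^\dagger=(U,V^t)$, which is (iv).
\end{proof}

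\subsection{The Cauchy identities}

\begin{proof}[Proof of Theorems \ref{thm:cauchy} and \ref{thm:K-cauchy}]
By Theorem \ref{thm:main}(ii), $\Rect$ matches $\SPD^+(w)$ with the union of the sets $\PD^+(v)\times\PD^+(u)$ over $w=u^{-1}*v$.
Summing Theorem \ref{thm:main}(i) over $\SPD^+(w)$ gives Theorem \ref{thm:K-cauchy}.
When $\ell(w)=\ell(u)+\ell(v)$, the conditions $w=u^{-1}*v$ and $w=u^{-1}v$ are equivalent.
So by Theorem \ref{thm:main}(iii), summing over the reduced diagrams alone gives Theorem \ref{thm:cauchy}.
\end{proof}

\section{Further applications}
\label{sect:applications}

We now break the rotations into smaller moves and regroup these into the flow operators of \cite{Dennin}.
Only definitions are taken from that paper.

\subsection{Toggles}

For $k\geq0$, the \textit{toggle} $\tau_{i,j,k}$ exchanges the stacks $S_k$ and $S_{k+1}$ at $(i,j)$ if both are nonzero, and does nothing otherwise.
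Applying the toggles for $k=0,1,\dots$ in turn carries the first stack of each run to its end, so
\[
    \rho_{ij}=\cdots\tau_{i,j,2}\,\tau_{i,j,1}\,\tau_{i,j,0}.
\]
For fixed $k$, let $T_k$ apply every $\tau_{i,j,k}$ once, in the order of Definition \ref{def:rho}.
The proofs of Propositions \ref{prop:rotation} and \ref{prop:symmetry} apply equally to toggles.
Thus $T_k$ is well defined, commutes with $\dagger$, and can also be computed by taking the columns from right to left, each from bottom to top.

\begin{lemma}
\label{lem:regroup}
Given $\bfW\in\SPD$, we have $\rho\bfW=T_{m-1}\cdots T_1T_0\bfW$ for all large $m$.
\end{lemma}

\begin{proof}
Only the $(i,j)$ in a fixed box matter.
Since the occupied levels never change, only the indices $k$ below some bound $m$ matter.
Both sides are then products of the same finitely many toggles.
Suppose $(i,j)$ precedes $(i',j')$ in Definition \ref{def:rho}.
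The toggles $\tau_{i,j,k}$ and $\tau_{i',j',k'}$ occur in different orders on the two sides only if $k>k'$, and we claim that they then commute.
If $i=i'$, then $j>j'$ and so $j+k\geq j'+k'+2$.
The two toggles therefore involve disjoint positions for black checkers and different columns for red ones.
The case $j=j'$ is symmetric, and toggles sharing neither a row nor a column always commute.
\end{proof}

\noindent
\textit{Remark:}\quad
A similar regrouping of the flow operators appears in \cite{Xu}.
A toggle pairs off the sixteen terms on each side of the Yang--Baxter equation of \cite{FK94},
\[
    h_{a+1}(x)h_a(x)h_a(y)h_{a+1}(y)=h_a(y)h_{a+1}(y)h_{a+1}(x)h_a(x),
\]
where $h_a(x)=1+xe_a$.
For the general idea of turning a Yang--Baxter equation into a local rule, see \cite{BP19,Petrov}.

\subsection{Symmetry of the flow operators}

We restate the definitions in \cite[Section 4]{Dennin}.
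Suppose that column $j+1$ of $\bfP$ contains no red checker.
To compute $Y_j^+\bfP$, repeat the following as long as column $j$ contains a red checker, where $(i,j)$ is the position of the lowest one.
\begin{itemize}
\item[(a)] If $(i,j+1)$ is occupied, exchange the contents of $(i,j)$ and $(i,j+1)$.
\item[(b)] Otherwise, take the largest $i'<i$ with $(i',j)$ empty.
Move the red checker from $(i,j)$ to $(i',j+1)$, and exchange the contents of columns $j$ and $j+1$ in each row strictly between $i'$ and $i$.
\end{itemize}
The operator $Y^+$ applies all the $Y_j^+$ in decreasing order of $j$, and its mirror image is $X^+\bfP:=(Y^+(\bfP^\dagger))^\dagger$.
Let $\sigma_x$ and $\sigma_y$ translate the black and the red checkers, respectively, by $(i,j)\mapsto(i+1,j-1)$.
Put $\sigma:=\sigma_x\sigma_y$.

\begin{proposition}
\label{prop:flow}
$Y^+=\sigma_y^{-1}T_0$.
\end{proposition}

\begin{proof}
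Let $\bfP$ have no red checker in column $j+1$.
Visit the rows from bottom to top, and at row $i$ perform two steps:
\begin{itemize}
\item[(1)] if $(i+1,j)$ holds a red checker, move that checker to $(i,j+1)$;
\item[(2)] if $(i,j)$ and $(i,j+1)$ are both occupied, exchange their contents.
\end{itemize}
We claim that this computes $Y_j^+\bfP$.
Nothing changes until we reach a red checker at some $(i,j)$.
If $(i,j+1)$ is occupied, then step (2) is move (a), and no red checker is passed up to the next row.
Otherwise the red checker is passed up.
In each row strictly between $i'$ and $i$ it arrives in column $j+1$, step (2) exchanges the two positions, and it is passed up again from column $j$.
In row $i'$ it arrives at $(i',j+1)$ and stays, because $(i',j)$ is empty.
This is move (b).
The same reasoning then applies to the remaining rows, which proves the claim.

On the other hand, step (1) gathers the stack $S_1$ of the hook at $(i,j)$ onto the position $(i,j+1)$, while $S_0$ sits on $(i,j)$.
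So (1) followed by (2) is the same as $\tau_{i,j,0}$ followed by (1).
When we compute $Y^+$ in this way, the later toggles are higher in column $j$ or in columns further left, and none of them involves a red checker at $(i+1,j)$ or $(i,j+1)$.
All steps (1) may therefore be postponed to the end.
The toggles then compose to $T_0$, and the steps (1) compose to $\sigma_y^{-1}$.
\end{proof}

\begin{corollary}[{\cite[Proposition 5.1]{Dennin}}]
\label{cor:flow symmetry}
$X^+=\sigma Y^+$.
\end{corollary}

\begin{proof}
Conjugation by $\dagger$ fixes $T_0$ and turns $\sigma_y^{-1}$ into $\sigma_x$.
Hence $X^+=\sigma_xT_0=\sigma_x\sigma_yY^+$.
\end{proof}

\subsection{The bijections of Dennin and Hawkes}

In \cite[Section 6.1]{Dennin}, the rectification of $\bfW$ is defined to be the pair $(V,U)$ with $(V,U^t)=\sigma_y^m(Y^+)^m\bfW$ for large $m$.

\begin{corollary}
\label{cor:same map}
This pair is the pair $\Rect(\bfW)$ of Definition \ref{def:rect}.
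\end{corollary}

\begin{proof}
The translation $\sigma_y^{-k}$ turns the stacks $S_k,S_{k+1}$ at $(i,j)$ into the stacks $S_0,S_1$ at $(i,j+k)$.
Together with Proposition \ref{prop:flow}, this gives
\[
    T_k=\sigma_y^kT_0\sigma_y^{-k}=\sigma_y^{k+1}Y^+\sigma_y^{-k}.
\]
So $T_{m-1}\cdots T_0=\sigma_y^m(Y^+)^m$, and we conclude by Lemma \ref{lem:regroup}.
\end{proof}

\noindent
\textit{Remark:}\quad
A bounded circled Hecke factorization in \cite[Section 3]{Hawkes} is an ordinary super pipe dream: factor $i$ lists the levels of the checkers in row $i$, with the red ones circled.
In Hawkes's table, color the letters of the decreasing words black and those of the increasing words red.
Its twelve lines are then the twelve pairs of consecutive stacks whose second member is nonzero, and each line exchanges the two stacks when the first is also nonzero.
So the table is a toggle, and his map $\Psi_{jk}$ is $\rho_{jk}$.
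He applies these maps by columns from right to left, each from bottom to top.
By the proof of Proposition \ref{prop:symmetry} and Corollary \ref{cor:same map}, his bijection is the restriction of Dennin's to ordinary diagrams.

\begin{thebibliography}{99}

\bibitem{BB93}
N.~Bergeron and S.~Billey,
\emph{RC-graphs and Schubert polynomials},
Experiment. Math. \textbf{2} (1993), 257--269.

\bibitem{BFHTW}
B.~Brubaker, C.~Frechette, A.~Hardt, E.~Tibor and K.~Weber,
\emph{Frozen pipes: lattice models for Grothendieck polynomials},
Algebr. Comb. \textbf{6} (2023), 789--833.

\bibitem{BP19}
A.~Bufetov and L.~Petrov,
\emph{Yang--Baxter field for spin Hall--Littlewood symmetric functions},
Forum Math. Sigma \textbf{7} (2019), e39.

\bibitem{Dennin}
H.~Dennin,
\emph{Cauchy identities for Grothendieck polynomials and a dual RSK correspondence through pipe dreams},
arXiv:2506.21052 (2025).

\bibitem{Fomin95}
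S.~Fomin,
\emph{Schensted algorithms for dual graded graphs},
J. Algebraic Combin. \textbf{4} (1995), 5--45.

\bibitem{FK94}
S.~Fomin and A.~N.~Kirillov,
\emph{Grothendieck polynomials and the Yang--Baxter equation},
in Formal Power Series and Algebraic Combinatorics, DIMACS, 1994.

\bibitem{FK96}
S.~Fomin and A.~N.~Kirillov,
\emph{The Yang--Baxter equation, symmetric functions, and Schubert polynomials},
Discrete Math. \textbf{153} (1996), 123--143.

\bibitem{FS94}
S.~Fomin and R.~P.~Stanley,
\emph{Schubert polynomials and the nilCoxeter algebra},
Adv. Math. \textbf{103} (1994), 196--207.

\bibitem{Hawkes}
G.~Hawkes,
\emph{Combinatorics of double Grothendieck polynomials},
arXiv:2010.10493 (2020).

\bibitem{KM05}
A.~Knutson and E.~Miller,
\emph{Gr\"obner geometry of Schubert polynomials},
Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem{LS82a}
A.~Lascoux and M.-P.~Sch\"utzenberger,
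\emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

\bibitem{LS82b}
A.~Lascoux and M.-P.~Sch\"utzenberger,
\emph{Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 629--633.

\bibitem{Pak01}
I.~Pak,
\emph{Hook length formula and geometric combinatorics},
S\'em. Lothar. Combin. \textbf{46} (2001), Art. B46f.

\bibitem{Petrov}
L.~Petrov,
\emph{From Yang--Baxter to Robinson--Schensted--Knuth},
arXiv:2609.18502 (2026).

\bibitem{Xu}
A.~Xu,
\emph{Pipe dream rectification and dual RSK correspondence},
arXiv:2608.23530 (2026).

\end{thebibliography}

\end{document}
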